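\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\tv}[1]{\left\Vert #1 \right\Vert_{\mathrm{TV}}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\title{Exact relaxation rates and steady state of two jammed run-and-tumble particles with an attractive interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two run-and-tumble particles on the line that attract each other and jam on contact. For a linear potential, we find the exact exponential rate of convergence in total variation, for every finite-state tumbling mechanism and every initial state. We also show that a prefactor $t^{-3/2}$ appears when the position relaxes more slowly than the velocity. For a harmonic potential, we express the exact worst-case total variation rate through a persistence exponent. When tumbles are instantaneous, this exponent solves an explicit equation, which yields the exact rate in every Wasserstein-type distance and reveals a transition in the relaxation mechanism. Finally, we compute the invariant measure for a harmonic potential and tumbles of finite duration, a problem left open by Hahn.
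\end{abstract}

\section{Introduction}

Run-and-tumble particles (RTPs) move ballistically and reorient at random times. They are a minimal model of swimming bacteria, and two of them in one dimension already cluster, whether they interact by jamming~\cite{SEB16,SEB17} or through an attractive force~\cite{LMS21}. The invariant measure tells how strong this clustering is, and the speed of convergence tells when it sets in.

Hahn~\cite{Hah25a} studied both questions for a pair subject to the two interactions at once. The potential is linear or harmonic and the tumbles are instantaneous or of finite duration, which makes four processes. The invariant measure of three of them is computed in~\cite{Hah25a}, building on~\cite{BMR20} in the harmonic case. The fourth, with a harmonic potential and finite tumbles, leads to six coupled differential equations with variable coefficients and was left open. For its version without jamming, the regularity of the invariant density was later determined in~\cite{Hah25b} by methods that avoid solving these equations.

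Concerning relaxation, \cite{Hah25a} uses the synchronous coupling of~\cite{GHM25}. For the linear potential, it locates the total variation decay rate within a factor $8$ when tumbles are instantaneous. When they are finite, the ratio between its upper and lower bounds is unbounded. For the harmonic potential, it gives a one-sided bound in a Wasserstein-type distance, following~\cite{BLMZ12}. The linear processes are also Markov-modulated fluid queues. For stochastically ordered processes such as the M/G/1 workload, the rate of convergence is governed by the hitting time of the origin~\cite{LMT96}. This can fail under Markov modulation, as observed for correlation functions in~\cite{BCM19}. The fluid process killed at the origin has been analyzed in~\cite{BOP21}, where a $t^{-3/2}$ correction appears.

The present paper determines the decay rates exactly and computes the missing invariant measure. For the latter, we start from the fact that, without jamming, a harmonic pair splits into two independent particles~\cite{SLMS22}, whose steady state is known~\cite{SYP24}. Jamming is then accounted for by convolving with a second, non-physical, solution of the one-particle equation. For the rates, the main tool is an identity that separates the relaxation of the velocity from that of the position without waiting for two velocities to couple. Matching lower bounds in the linear case come from interpolation between exponentially weighted norms. In the harmonic case we use the randomness of a tumble time to pass from Wasserstein to total variation estimates, an idea familiar from~\cite{BCGMZ13}.

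After describing the model and the results, we compute the invariant measure in Section~\ref{sec:inv}. Section~\ref{sec:conv} bounds the distance to equilibrium from above, and Section~\ref{sec:opt} shows that the resulting rates are exact.

\subsection{Model}

The particles have positions $x_1\le x_2$ and self-propulsion velocities $v\sigma_1,v\sigma_2$, where $\sigma_1,\sigma_2$ are independent Markov jump processes. With \emph{instantaneous} tumbles, each flips between $\pm1$ at rate $\omega$. With \emph{finite} tumbles, each jumps from $\pm1$ to $0$ at rate $\alpha$, and from $0$ to each of $\pm1$ at rate $\beta/2$. The relative velocity $\sigma=\sigma_2-\sigma_1$ is a reversible Markov process on $\{2,0,-2\}$, respectively $\{2,1,0_\pm,0_0,-1,-2\}$, where $0_\pm$ stands for $\sigma_1=\sigma_2\neq0$ and $0_0$ for $\sigma_1=\sigma_2=0$. The gap $x=x_2-x_1$ follows $\partial_tx=v\sigma-2V'(x)$, except that it stays at $0$ while this drift is negative. The potential is \emph{linear}, $V(x)=c|x|$ with $0<c<v$, or \emph{harmonic}, $V(x)=\mu x^2/2$. We work in the following more general setting.

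\begin{Def}
Let $\sigma(t)$ be an irreducible Markov jump process on a finite set $\Sigma$, with rate matrix $\Q$ and invariant law $\pi_\Q$. Let $\kappa\ge0$ and let $(u_j)_{j\in\Sigma}$ take both positive and negative values. If $\kappa=0$, assume $\sum_j\pi_\Q(j)u_j<0$. The jammed process on $E=\R_+\times\Sigma$ is $X(t)=(x(t),\sigma(t))$, where
\begin{equation}\label{eq:path}
x(t)=e^{-\kappa t}\Big[Z(t)+\max\Big(x(0),-\min_{s\le t}Z(s)\Big)\Big],\qquad Z(t)=\int_0^te^{\kappa s}u_{\sigma(s)}\,ds .
\end{equation}
\end{Def}

This is the solution of $\partial_tx=u_\sigma-\kappa x$ with the above behavior at $0$. The instantaneous and finite linear processes have $\kappa=0$ and $u_\sigma=v\sigma-2c$. The instantaneous and finite harmonic processes have $\kappa=2\mu$ and $u_\sigma=v\sigma$. We write $P_t$ for the semigroup, $\V=\mathrm{diag}(u_j)$, and
\[
\tau=\inf\{t\ge0:x(t)=0\},\qquad P^\circ_tf(z)=\E_z[f(X(t));\tau>t].
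\]
The sets $\R_+\times\{j\}$ are called fibers. Lipschitz always refers to the variable $x$.

\begin{Prop}\label{prop:basic}
Let $f$ be bounded and Lipschitz.
\begin{itemize}
\item[(i)] $P_tf$ is Lipschitz and $\partial_xP_tf=e^{-\kappa t}P_t^\circ\partial_xf$ almost everywhere.
\item[(ii)] Let $\eta$ be a finite signed measure with compact support, absolutely continuous on $\{x>0\}$, with no atom at the points $(0,j)$ such that $u_j>0$. Then $t\mapsto\eta P_tf$ is continuous and has right derivative $\eta(\mathcal LP_tf)$, where $\mathcal Lg(x,j)=1_{\{x>0\}}(u_j-\kappa x)\partial_xg(x,j)+\Q g(x,j)$.
\end{itemize}
\end{Prop}

\begin{proof}
By~\eqref{eq:path}, $x(t)$ is a Lipschitz function of $x(0)$ with derivative $e^{-\kappa t}1_{\{\tau>t\}}$, which gives (i). For $g=P_tf$, the quotient $(P_hg-g)/h$ is bounded on compact sets and tends to $\mathcal Lg$ at $|\eta|$-almost every point as $h\downarrow0$. Dominated convergence gives (ii).
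\end{proof}

\subsection{Main results}

We begin with the invariant measure of the finite harmonic process. Choose units in which $2\mu=v=1$. This amounts to measuring $x$ in units of $v/(2\mu)$ and dividing $\alpha$ and $\beta$ by $2\mu$. Set
\begin{align*}
g(y)&=(1-y^2)^{\alpha-1}\,{}_2F_1\big(\tfrac\alpha2,\tfrac{1+\alpha-\beta}2;\alpha;1-y^2\big)\,1_{\{0<|y|<1\}},\\
\tilde g(y)&=|y|^{\beta-1}\,{}_2F_1\big(1-\tfrac\alpha2,\tfrac{1+\beta-\alpha}2;\tfrac{1+\beta}2;y^2\big)\,1_{\{-1<y<0\}}.
\end{align*}
We split $r\in\{g,\tilde g\}$ into three components, which vanish for $y\le-1$ and are given for $y>-1$ by
\begin{equation}\label{eq:components}
r_0(y)=(1-y^2)r(y)-\alpha\int_y^\infty w\,r(w)\,dw,\qquad r_{\pm1}(y)=\tfrac12\big((1\pm y)r(y)-r_0(y)\big).
\end{equation}
Finally, let $F_\sigma=\sum g_k*g_l$ and $\tilde F_\sigma=\sum g_k*\tilde g_l$, where the sums run over the pairs $(k,l)=(-\sigma_1,\sigma_2)$ that produce the relative velocity $\sigma$.

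\begin{Thm}\label{thm:inv}
The invariant measure of the finite harmonic process is
\[
\pi=\sum_{\sigma\in\Sigma}\Big(d_\sigma\delta_0+\big(c_1F_\sigma(x)+c_2\tilde F_\sigma(x)\big)1_{\{x>0\}}dx\Big)\otimes\delta_\sigma,\qquad d_\sigma=\pi_\Q(\sigma)-\int_0^\infty(c_1F_\sigma+c_2\tilde F_\sigma),
\]
where $(c_1,c_2)$ is the unique solution of the linear system $d_1=d_2=0$. In particular, the gap has density $c_1\,g*g+c_2\,g*\tilde g$ on $(0,\infty)$.
\end{Thm}

With instantaneous tumbles, jamming merely rescales the bulk density~\cite{Hah25a}. Here there are two ways of leaving the boundary, and the formula contains a second term, confined to gaps below $v/(2\mu)$.

\begin{Not}\label{not:rates}
We write $\rate(F)=a$ if $-\frac1t\log F(t)\to a$, and $F\preceq e^{-at}$ if $e^{(a-\delta)t}F(t)$ is bounded on $\R_+$ for every $\delta>0$. The initial state is $z=(x,i)$, the invariant probability is $\pi$, and $D_z(t)=\tv{\delta_zP_t-\pi}$.
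\begin{itemize}
\item Let $\varepsilon_j(t)=e^{t\Q}(i,j)-\pi_\Q(j)$ and $\gamma_i=\rate\big(\sum_j|\varepsilon_j|\big)$. This is the relaxation rate of the velocity.
\item Let $N(t)$ be the number of switches, meaning jumps of $u_{\sigma(\cdot)}$, up to time $t$. Let $q$ be the minimum of $\rate\PP_j(N(t)=0)$ over the states $j$ with $u_j\ge0$.
\item If $\kappa=0$, let $\Lambda(\theta)$ be the Perron eigenvalue of $\Q+\theta\V$ and $I=-\min\Lambda$.
\item If $\kappa>0$, let $x_*=\max_j u_j/\kappa$ and $E_M=[0,M]\times\Sigma$ for $M>x_*$. The persistence exponent is $\lambda=\rate(S_M)$, where $S_M(t)=\sup_{z\in E_M}\PP_z(\tau>t)$.
\end{itemize}
\end{Not}

The limits defining $\gamma_i$ and $q$ exist by the Jordan decomposition. For $I$ and $\lambda$, see Lemma~\ref{lem:tail}.

\begin{Thm}[Linear potential]\label{thm:lin}
Let $\kappa=0$ and $z=(x,i)\in E$.
\begin{itemize}
\item[(i)] One has $\rate(D_z)=\min(I,\gamma_i)$.
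\item[(ii)] If $I<\gamma_i$, then $t^{3/2}e^{It}D_z(t)$ has a finite limit, which for given $i$ is positive except for at most one value of $x$. If $\gamma_i\le I$ and $\Q$ is reversible, then $e^{\gamma_it}D_z(t)$ has a positive finite limit.
\item[(iii)] For the instantaneous linear process, $I<\gamma_i$ and
\[
\rate(D_z)=I=2\omega\Big(1-\sqrt{1-c^2/v^2}\Big).
\]
For the finite linear process, $\rate(D_z)$ equals $\min(I,\alpha+\beta)$ if $i\in\{0_\pm,0_0\}$ and $\min(I,\alpha)$ otherwise, where
\[
I=2\max_{y\ge0}\left(\frac cv\sqrt{\frac{y(y+\alpha)(y+\alpha+\beta)}{y+\beta}}-y\right)\le2\alpha\frac cv .
\]
\end{itemize}
\end{Thm}

In the instantaneous case, \cite{Hah25a} places the rate between $\frac12\omega c^2/v^2$ and $4\omega c^2/v^2$. In the finite case, its lower bound is of order $\alpha\min\big((1+\frac\alpha\beta)\frac{c^2}{v^2},\frac cv\big)$ and its upper bound is of order $\alpha(1+\frac\alpha\beta)\frac{c^2}{v^2}$. Part (iii) shows in particular that the former is the true order for all parameters.

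For the harmonic potential we also consider, as in~\cite{BLMZ12,Hah25a}, the distances
\[
\W_p(\eta,\tilde\eta)=\inf\Big\{\big(\E|x-\tilde x|^p\big)^{1/p}+\PP(\sigma\ne\tilde\sigma):(x,\sigma)\sim\eta,\ (\tilde x,\tilde\sigma)\sim\tilde\eta\Big\},\qquad1\le p<\infty .
\]

\begin{Thm}[Harmonic potential]\label{thm:har}
Let $\kappa>0$.
\begin{itemize}
\item[(i)] For every $M>x_*$, one has $\rate\big(\sup_{z\in E_M}D_z\big)=\min(\min_i\gamma_i,\,q,\,\kappa+\lambda)$. For the finite harmonic process this equals $\min(\alpha,2\beta,2\mu+\lambda)$.
\item[(ii)] For the instantaneous harmonic process, let $b=\omega/\mu$ and $G(y)=\Gamma(\frac{y+1}2)/\Gamma(\frac y2)$. Then $\lambda/(2\mu)$ is the unique zero in $(0,\min(1,b))$ of
\[
\Delta(s)=G(b-s)^2+G(-s)\,G(2b-s).
\]
Moreover, $2\mu+\lambda<2\omega$ if and only if $b>b_c$, where $b_c\approx1.29$ is the solution in $(1,2)$ of $\tan\frac{\pi b}2=-\frac{\pi b}2$.
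\item[(iii)] For the instantaneous harmonic process, $\gamma_{\pm2}=2\omega$, $\gamma_0=4\omega$ and
\[
\rate(D_z)=\min(2\omega,\,2\mu+\lambda),\qquad\rate\W_p(\delta_zP_t,\pi)=\min\Big(\gamma_i,\ 2\mu+\lambda,\ 2\mu+\frac{2\omega}p\Big).
\]
The first identity holds for all $z$ if $b\le b_c$, and for all but at most three states $z$ otherwise. The second holds for all but at most six states. From the exceptional states, convergence is at least as fast.
\end{itemize}
\end{Thm}

The bound of~\cite{Hah25a} for the $\W_p$ rate is $\min(\mu,\omega/p)$, whereas the true rate never drops below $2\min(\mu,\omega)$. In total variation, relaxation is limited by long runs when $b<b_c$, and by contraction and jamming when $b>b_c$. We do not determine the rate from the finitely many exceptional states, and we have no closed equation for $\lambda$ when tumbles are finite.

\section{Invariant measure}\label{sec:inv}

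We use here that $\delta_zP_t\to\pi$ for all $z$, which is proved independently in Lemma~\ref{lem:dec}. Throughout this section $\kappa=v=1$. The first lemma reduces the problem to finding enough solutions of the bulk equation
\begin{equation}\label{eq:bulk}
\big((u_j-x)H_j\big)'=\sum_{k}H_k\,\Q(k,j)\quad\text{in the sense of distributions on }(0,\infty).
\end{equation}

\begin{Lem}\label{lem:bulk}
Let $H$ be an integrable solution of~\eqref{eq:bulk} that vanishes for large $x$, and let $w\in\R$. If $\int_0^\infty H_j=w\pi_\Q(j)$ whenever $u_j>0$, then $H$ is the density of $w\pi$ on $\{x>0\}$.
\end{Lem}

\begin{proof}
Add atoms at $x=0$ to $H(x)dx$ to form a signed measure $\eta$ with velocity marginal $w\pi_\Q$. By assumption, no atom is needed when $u_j>0$. With $\bar H_j(x)=\int_x^\infty H_j$, equation~\eqref{eq:bulk} integrates to $(u_j-x)H_j+\sum_k\bar H_k\Q(k,j)=0$. Since $\pi_\Q\Q=0$, every bounded Lipschitz $f$ satisfies
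\[
\eta(\mathcal Lf)=\sum_j\int_0^\infty\Big((u_j-x)H_j+\sum_k\bar H_k\Q(k,j)\Big)\partial_xf(x,j)\,dx=0 .
\]
By Proposition~\ref{prop:basic}, $\eta=\eta P_t$ for all $t$, and $\eta P_t\to w\pi$.
\end{proof}

\begin{Lem}\label{lem:one}
The one-particle equations
\[
\big((\pm1-y)r_{\pm1}\big)'=\tfrac\beta2r_0-\alpha r_{\pm1},\qquad(-yr_0)'=\alpha(r_1+r_{-1})-\beta r_0
\]
hold in the sense of distributions, on $\R$ for $r=g$ and on $\R\setminus\{-1\}$ for $r=\tilde g$. All components are integrable and supported in $[-1,1]$.
\end{Lem}

\begin{proof}
Let $\vartheta=y\partial_y$. In the variable $y^2$, the equation
\begin{equation}\label{eq:hyp}
\vartheta(\vartheta+1-\beta)r-y^2(\vartheta+3-\alpha-\beta)(\vartheta+2-\alpha)r=0
\end{equation}
is the hypergeometric equation with parameters $(\frac{3-\alpha-\beta}2,1-\frac\alpha2;\frac{3-\beta}2)$. Its exponents are $0,\beta-1$ at $y=0$ and $0,\alpha-1$ at $y=\pm1$, so its solutions are integrable. The functions $g$ and $\tilde g$ are the standard solutions with exponent $\alpha-1$ at $\pm1$ and exponent $\beta-1$ at $0$, respectively.

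By~\eqref{eq:components}, $r_1-r_{-1}=yr$ and $r_1+r_{-1}=y^2r+\alpha\int_y^\infty wr(w)dw$ for $y>-1$. For $r=g$ this holds on all of $\R$, because $g$ is even. Hence the sum of the three equations holds, and so does the difference of the first two. It remains to show that $R=(yr_0)'-\beta r_0+\alpha(r-r_0)$ vanishes.

On $(-1,0)$ and $(0,1)$ we have $R=(\vartheta+1-\beta)r-(\vartheta+1-\alpha-\beta)(r-r_0)$ and $\vartheta(r-r_0)=y^2(\vartheta+2-\alpha)r$. So $\vartheta R$ is the left side of~\eqref{eq:hyp}, and $R$ is constant on each interval. As $y\uparrow1$, we have $g=2^{\alpha-1}(1-y)^{\alpha-1}$ and $g_0=2^{\alpha-1}(1-y)^\alpha$ up to analytic factors equal to $1$ at $y=1$. Thus $R=O((1-y)^\alpha)$ for $r=g$, and $R$ is even. As $y\uparrow0$, both $\tilde g$ and $\tilde g_0$ equal $|y|^{\beta-1}$ up to analytic factors $1+O(y^2)$. Thus $R=O(|y|^{\beta+1})$ for $r=\tilde g$. The constants are therefore zero. Finally, $yr_0$ is continuous on the stated domains, so $R$ has no Dirac mass there.
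\end{proof}

Up to normalization, $g$ is the one-particle steady state of~\cite{SYP24}.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
For $r\in\{g,\tilde g\}$ we have
\[
(k+l-x)(g_k*r_l)=\big((k-y)g_k\big)*r_l+g_k*\big((l-y)r_l\big).
\]
Differentiating and using Lemma~\ref{lem:one} shows that the nine functions $g_k*r_l$ solve the analogue of~\eqref{eq:bulk} for the chain $(-\sigma_1,\sigma_2)$. Indeed, the only error terms are convolutions of $g_k$ with distributions supported at $-1$, and these vanish on $(0,\infty)$. Summing over the pairs that produce each $\sigma$ shows that $F$ and $\tilde F$ solve~\eqref{eq:bulk}.

The function $g*g$ is positive just below $x=2$. The function $g*\tilde g$ vanishes for $x>1$ and is positive just below $x=1$. So $F$ and $\tilde F$ are linearly independent on $(0,\infty)$. Lemma~\ref{lem:bulk} with $w=0$ now shows that the homogeneous system associated with $d_1=d_2=0$ has only the zero solution. Hence $(c_1,c_2)$ exists and is unique, and Lemma~\ref{lem:bulk} with $w=1$ identifies $\pi$ on $\{x>0\}$. The atoms are fixed by the velocity marginal.
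\end{proof}

\section{Convergence towards the invariant measure}\label{sec:conv}

\subsection{Separating position and velocity}

We first collect some facts on the jamming time. When $\kappa=0$, let $h_\theta>0$ be the Perron eigenvector of $\Q+\theta\V$ with $\pi_\Q(h_\theta)=1$, and set $f_\theta(x,j)=e^{\theta x}h_\theta(j)$.

\begin{Lem}\label{lem:tail}
\begin{itemize}
\item[(i)] Let $\kappa=0$. Then $\Lambda$ and $h_\theta$ are analytic and $\Lambda''>0$. The function $\Lambda$ has a minimizer $\theta_0>0$ and a zero $\theta_1>\theta_0$, and $I>0$. One has $P_t^\circ f_\theta\le e^{\Lambda(\theta)t}f_\theta$ for all $\theta$. If $\theta\le\theta_0$, then
\begin{equation}\label{eq:stop}
e^{-\Lambda(\theta)t}P_t^\circ f_\theta(z)\to0\qquad\text{and}\qquad f_\theta(z)=\E_z\big[e^{-\Lambda(\theta)\tau}h_\theta(\sigma(\tau))\big].
\end{equation}
\item[(ii)] Let $\kappa>0$. Then $\lambda\in(0,\infty)$ exists and does not depend on $M$, and $S_M(t)\ge e^{-\lambda t}$.
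\end{itemize}
\end{Lem}

\begin{proof}
(i) We use the classical exponential change of measure~\cite[Chapters XI and XIII]{Asm03}. The Perron eigenvalue is simple, hence analytic, and $e^{\theta Z(t)-\Lambda(\theta)t}h_\theta(\sigma(t))$ is a martingale. Under the tilted measure it defines, $\sigma$ is an irreducible chain. The process $Z$ then has mean drift $\Lambda'(\theta)$ and asymptotic variance $\Lambda''(\theta)$, which is positive because $u$ is not constant. We have $\Lambda(0)=0$, $\Lambda'(0)<0$ and $\Lambda(\theta)\ge\max_j(\theta u_j+\Q(j,j))\to\infty$, which gives $\theta_0$ and $\theta_1$.

The ratio $e^{-\Lambda(\theta)t}P_t^\circ f_\theta/f_\theta$ is the tilted probability of $\{\tau>t\}$. If $\theta\le\theta_0$, then $Z$ sampled at the returns to a fixed state is a non-degenerate random walk with non-positive mean. So $\tau<\infty$ almost surely under the tilted measure, which is~\eqref{eq:stop}.

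(ii) The process never leaves $E_M$, so $S_M$ is submultiplicative and Fekete's lemma applies. From $E_M$, the process enters any $E_{M'}$ with $M'>x_*$ within a bounded time, so $\lambda$ does not depend on $M$. A long enough stay in a state with $u_j<0$ forces a jam, so $\lambda>0$. Staying in a state with $u_j>0$ prevents it, so $\lambda<\infty$.
\end{proof}

\begin{Def}
A finite signed measure $m$ on $E$ is balanced if every fiber has mass zero. Its tail is $\bar m(y,j)=m((y,\infty)\times\{j\})$, which we identify with the measure $\bar m(y,j)dy$. For any signed measure, we set $\|m\|_\theta=\int e^{\theta x}d|m|$ and $\|m\|=\|m\|_0=2\tv m$.
\end{Def}

If $m$ is balanced, so is $mP_t$. Drive two copies started at $(x,j)$ and $(0,j)$ by the same velocity. By~\eqref{eq:path}, they remain ordered and merge when the upper one jams. Also, $m(f)=\bar m(\partial_xf)$. With Proposition~\ref{prop:basic}(i), this gives, for balanced $m$ and $\theta\ge0$,
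\begin{equation}\label{eq:bal}
\|mP_t\|_\theta\le2\int\E_z\big[e^{\theta x(t)};\tau>t\big]\,|m|(dz),\qquad\overline{mP_t}=e^{-\kappa t}\,\bar mP_t^\circ .
\end{equation}

Let $U=[1,2]$ if $\kappa=0$ and $U=[x_*/3,2x_*/3]$ if $\kappa>0$. Let $\ell_j$ be the uniform law on $U\times\{j\}$, and let $\rho_j$ be the balanced measure with tail $\bar\rho_j=(u_j-\kappa x)\ell_j$. Set $\ell=\sum_j\pi_\Q(j)\ell_j$ and $\rho=\sum_j\pi_\Q(j)\rho_j$.

\begin{Lem}[Decomposition]\label{lem:dec}
The process has a unique invariant probability $\pi$. For all $z=(x,i)$, one has $D_z(t)\to0$ and
\begin{equation}\label{eq:dec}
\delta_zP_t-\pi=(\delta_z-\ell_i)P_t+\sum_j\varepsilon_j(t)\ell_j+\sum_j\int_0^t\varepsilon_j(t-s)\,\rho_jP_s\,ds-\int_t^\infty\rho P_s\,ds .
\end{equation}
The last term, with its sign, equals $\ell P_t-\pi$.
\end{Lem}

\begin{proof}
By Proposition~\ref{prop:basic}(ii), $\frac d{dt}\ell_jP_tf=\sum_k\Q(j,k)\ell_kP_tf+\rho_jP_tf$ for bounded Lipschitz $f$. This is a two-sided derivative because the right side is continuous. Variation of constants gives
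\[
\ell_iP_t=\sum_je^{t\Q}(i,j)\ell_j+\sum_j\int_0^te^{(t-s)\Q}(i,j)\rho_jP_s\,ds,\qquad\ell P_t=\ell+\int_0^t\rho P_s\,ds .
\]
By~\eqref{eq:bal} and Lemma~\ref{lem:tail}, $\|mP_t\|$ decays exponentially for every balanced $m$ with compact support. We may therefore define $\pi=\ell+\int_0^\infty\rho P_sds$, and~\eqref{eq:dec} follows. All its terms tend to zero. So $\delta_zP_t\to\pi$ in total variation for every $z$, and $\pi$ is the unique invariant probability.
\end{proof}

\subsection{Linear processes}

For balanced $m$ with compact support, \eqref{eq:bal} and Lemma~\ref{lem:tail} give $\|mP_t\|_\theta\le Ce^{\Lambda(\theta)t}$. Inserting this into~\eqref{eq:dec} yields
\begin{equation}\label{eq:linup}
\|\delta_zP_t-\pi\|_\theta\preceq e^{-\min(-\Lambda(\theta),\gamma_i)t}\qquad\text{for }0<\theta<\theta_1 .
\end{equation}
Taking $\theta=\theta_0$ shows that $D_z\preceq e^{-\min(I,\gamma_i)t}$. We now compute these exponents, which reduces Theorem~\ref{thm:lin}(iii) to Theorem~\ref{thm:lin}(i).

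\begin{proof}[Proof of Theorem~\ref{thm:lin}(iii)]
By independence and symmetry, $\Lambda(\theta)=2y(v\theta)-2c\theta$, where $y(\xi)$ is the Perron eigenvalue of the one-particle rate matrix plus $\xi\,\mathrm{diag}(\sigma_1)$. The function $y$ is an increasing bijection of $\R_+$. For instantaneous tumbles $y=\sqrt{\omega^2+\xi^2}-\omega$, which gives $I$.

For finite tumbles, the eigenvector equations are $(y+\alpha\mp\xi)h(\pm1)=\alpha h(0)$ and $(y+\beta)h(0)=\frac\beta2(h(1)+h(-1))$. They give
\[
\xi^2=\frac{y(y+\alpha)(y+\alpha+\beta)}{y+\beta}\le(y+\alpha)^2 .
\]
The formula for $I$ and the bound $I\le2\alpha c/v$ follow.

Since $\Q$ is reversible, $\gamma_i$ is the smallest non-zero eigenvalue of $-\Q$ with an eigenfunction that does not vanish at $i$. Write $(k,l)=(-\sigma_1,\sigma_2)$. For instantaneous tumbles, the non-constant eigenfunctions are $k+l$ and $kl$, with eigenvalues $2\omega$ and $4\omega$. So $\gamma_{\pm2}=2\omega$ and $\gamma_0=4\omega$. For finite tumbles, let $\chi(\pm1)=\alpha$ and $\chi(0)=-\beta$. The non-constant eigenfunctions are
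\[
k+l,\qquad\chi(k)+\chi(l),\qquad kl,\qquad k\chi(l)+l\chi(k),\qquad\chi(k)\chi(l),
\]
with eigenvalues $\alpha$, $\alpha+\beta$, $2\alpha$, $2\alpha+\beta$ and $2\alpha+2\beta$. So $\gamma_{0_0}=\alpha+\beta$, $\gamma_{0_\pm}=\min(\alpha+\beta,2\alpha)$, and $\gamma_i=\alpha$ otherwise. We conclude using $I<2\alpha$.
\end{proof}

\subsection{Harmonic processes in total variation}

The first bound in~\eqref{eq:bal} only gives the rate $\lambda$, whereas tails decay at rate $\kappa+\lambda$. The next lemma transfers the better rate to total variation. Write $P^{(n)}_tf=\E[f(X(t));N(t)=n]$. Let $\mathcal J(j,k)=\Q(j,k)1_{\{u_j\neq u_k\}}$ and $\Q_0=\Q-\mathcal J$. Decomposing at the second-to-last switch gives
\begin{equation}\label{eq:dyson}
P_t=P_t^{(0)}+P_t^{(1)}+\int_0^tP_s\,\mathcal JP^{(1)}_{t-s}\,ds .
\end{equation}

\begin{Lem}[Smoothing by one switch]\label{lem:smooth}
Let $\kappa\ge0$. There is a locally bounded function $L$ such that $P_t^{(1)}f$ is $L(t)\|f\|_\infty$-Lipschitz for all bounded measurable $f$. If $\kappa>0$, then on $E_M$ one can take $L\preceq e^{-qt}$.
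\end{Lem}

\begin{proof}
The claim is a total variation bound, so we may assume that $f$ is smooth with compact support. We have
\[
P_t^{(1)}f(x,i)=\sum_{j:\,u_j\ne u_i}\int_0^tW_j(r)f(Y_j(x,r),j)\,dr,\qquad W_j(r)=\big(e^{r\Q_0}\mathcal Je^{(t-r)\Q_0}\big)(i,j),
\]
where $Y_j(x,r)$ is the final position when the switch occurs at time $r$. Let $A_j(x)$ be the set of $r$ for which this path does not jam. It is an interval, because the unconstrained positions at times $r$ and $t$ are both monotone in $r$. We have $\partial_xY_j=e^{-\kappa t}1_{A_j(x)}(r)$, and $\partial_rY_j=(u_i-u_j)e^{-\kappa(t-r)}$ on $A_j(x)$. Hence, for almost every $x$,
\[
\partial_xP_t^{(1)}f(x,i)=\sum_{j:\,u_j\ne u_i}\frac1{u_i-u_j}\int_{A_j(x)}e^{-\kappa r}W_j(r)\,\partial_r\big[f(Y_j(x,r),j)\big]\,dr .
\]
Integration by parts bounds this by $C(1+t)\|f\|_\infty\max_j\sup_{A_j(x)}(|W_j|+|W_j'|)$, which proves the first claim.

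If $\kappa>0$ and $x\le M$, a path with one switch that does not jam spends a bounded time in states with $u<0$. The matrix $e^{t\Q_0}$ is block diagonal, and its blocks with $u\ge0$ have norm $\preceq e^{-qt}$. The second claim follows.
\end{proof}

Let $\kappa>0$ and let $m$ be balanced on $E_M$ with $\|m\|\le1$. If $u_j<0$, then $P_t^{(0)}f(\cdot,j)$ is constant on $[0,M]$ for large $t$. Hence $\|mP_t^{(0)}\|\preceq e^{-qt}$. Combining~\eqref{eq:dyson}, Lemma~\ref{lem:smooth} and the second part of~\eqref{eq:bal}, we get
\[
\|mP_t\|\le\|mP_t^{(0)}\|+CL(t)+C\int_0^te^{-\kappa s}S_M(s)L(t-s)\,ds\preceq e^{-\min(q,\kappa+\lambda)t},
\]
uniformly in $m$. Then~\eqref{eq:dec} gives
\begin{equation}\label{eq:harup}
\sup_{x\le M}D_{(x,i)}(t)\preceq e^{-\min(\gamma_i,\,q,\,\kappa+\lambda)t}.
\end{equation}
For instantaneous tumbles $q=2\omega$, and for finite tumbles $q=2\min(\alpha,\beta)$.

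\subsection{Instantaneous harmonic process}\label{sec:ih}

In this subsection we choose units in which $\kappa=x_*=1$. Then $u_\sigma=\sigma/2$, and every state is left at rate $q=2\omega=b$. We first compute the persistence exponent. The analogous exponent for one particle with two velocities was found in~\cite{DKM19}.

\begin{Prop}\label{prop:eig}
Theorem~\ref{thm:har}(ii) holds. Moreover, there is a continuous function $h$ on $E$, positive on $\{x>0\}$, such that $P_t^\circ h=e^{-\lambda t}h$ on $\{x>0\}$.
\end{Prop}

\begin{proof}
Let $\nu=(b+1)/2$ and let $K_\nu$ be the modified Bessel function. Set
\[
\psi_\pm(k)=C_b\,k^\nu\big(K_\nu(k/2)\mp K_{\nu-1}(k/2)\big),
\]
with $C_b$ chosen so that $\psi_\pm(0+)=1$. Since $\nu>|\nu-1|$, we have $0<\psi_+<\psi_-$. Both functions decay exponentially at infinity. As $k\to0$, both $\psi_--1$ and $1-\psi_+$ are equivalent to a positive multiple of $k^{\min(1,b)}$, or of $k|\log k|$ if $b=1$. The Bessel recurrences give $k\psi_\pm'=\pm\frac k2\psi_\pm+\frac b2(\psi_\pm-\psi_\mp)$. Therefore
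\[
(\Psi_2,\Psi_0,\Psi_{-2})=(\psi_+^2,\psi_+\psi_-,\psi_-^2)\quad\text{satisfies}\quad k\Psi'=k\V\Psi-\Q\Psi .
\]
Equivalently, $\mathcal L$ acts as $-k\partial_k$ on $1-e^{-kx}\Psi_j(k)$ for $x>0$. For $0<s<\min(1,b)$, an integration by parts shows that
\[
h^s(x,j)=\int_0^\infty k^{-s-1}\big(1-e^{-kx}\Psi_j(k)\big)\,dk
\]
satisfies $\mathcal Lh^s=-sh^s$ on $\{x>0\}$. This function is $C^1$ on $E$, with $\partial_xh^s>0$ and $h^s(\cdot,2)>h^s(\cdot,0)>h^s(\cdot,-2)$. The value $h^s(0,-2)$ tends to $+\infty$ as $s\downarrow0$ and to $-\infty$ as $s\uparrow\min(1,b)$, so it vanishes for some $s$.

Take any such $s$ and let $h=h^s$. Then $h>0$ except at $(0,-2)$, which is the only point where the process can jam. Hence $P_t^\circ h=e^{-st}h$ on $\{x>0\}$, and so $\lambda\le s$. Starting from $(x,-2)$ with $x<1$, survival until time $1$ requires a jump before time $x$. It follows that $\PP_z(\tau>1)\le Ch(z)$ on $E_M$. Thus $S_M(t+1)\le Ce^{-st}$ and $\lambda\ge s$. So $\lambda$ is the unique zero of $s\mapsto h^s(0,-2)$.

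Splitting the integral at $k=1$ shows that $-h^s(0,-2)$ is the meromorphic continuation of $\int_0^\infty k^{-s-1}\Psi_{-2}(k)dk$ from $s<0$. We expand $\psi_-^2$ and use~\cite[6.576.4]{GR07}:
\[
\int_0^\infty t^{w-1}K_a(t)K_{a'}(t)\,dt=\frac{2^{w-3}}{\Gamma(w)}\prod_{\pm,\pm}\Gamma\Big(\frac{w\pm a\pm a'}2\Big),\qquad w>|a|+|a'| .
\]
With $w=b+1-s$, this gives, for some $C>0$,
\[
h^s(0,-2)=-C\,4^{-s}\,\frac{\Gamma(-\frac s2)\,\Gamma(b-\frac s2)\,\Gamma(\frac{b-s}2)^2}{\Gamma(b-s)}\,\Delta(s).
\]
So $\Delta$ is positive on $(0,\lambda)$ and negative on $(\lambda,\min(1,b))$.

The inequality $1+\lambda<b$ fails for $b\le1$ and holds for $b\ge2$. For $1<b<2$, it is equivalent to $\Delta(b-1)<0$. By the reflection formula, $\Delta(b-1)=\frac1\pi+\frac b2\cot\frac{\pi b}2$, which decreases on $(1,2)$ and vanishes at $b_c$.
\end{proof}

The rest of this subsection proves the following estimate.

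\begin{Prop}\label{prop:wp}
For all $z=(x,i)$ and $p\ge1$, one has $\W_p(\delta_zP_t,\pi)\preceq e^{-\min(\gamma_i,\,1+\lambda,\,1+b/p)t}$.
\end{Prop}

Fix $M>\max(1,x)$, and let $\mathrm{Leb}$ denote Lebesgue measure on each fiber.

\begin{Lem}\label{lem:dens}
Uniformly in $z\in E_M$:
\begin{itemize}
\item[(i)] $\PP_z(X(T)\in\cdot\,,\ \tau>T,\ N(T)\ge1)\le be^T\,\mathrm{Leb}$.
\item[(ii)] For every $\delta>0$ there is $c_\delta>0$ such that $\delta_zP_t\ge c_\delta\mathrm{Leb}$ on $[\delta,1-\delta]\times\Sigma$ for all large $t$. The same bound then holds for $\pi$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The switches form a Poisson process of rate $b$, independent of the sequence of states. On $\{N(T)=n\}$, the switch times have density $b^ne^{-bT}$ on the simplex. The unconstrained final position is monotone in the first switch time, with derivative at least $e^{-T}$ in absolute value. Its density is therefore at most $\sum_{n\ge1}b^ne^{-bT}e^TT^{n-1}/(n-1)!=be^T$.

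(ii) With probability bounded below, the velocity reaches $-2$, stays there until the particles jam, and then jumps to $0$ and stays there until a fixed time. By the Markov property, $\PP_z(X(t)=(0,0))$ is bounded below for all large $t$. A last jump from $(0,0)$ to velocity $2$ at time $t-r$ gives $x(t)=1-e^{-r}$. This proves the bound on the fiber $2$. One more jump in a short final time window transfers it to the fiber $0$ on a slightly smaller interval, and likewise from there to the fiber $-2$.
\end{proof}

\begin{Lem}\label{lem:cond}
Let $a(t)=\sup_\eta\|\PP_\eta(\tau>t\mid X(t))\|_{L^p(\PP_\eta)}$, where $\eta$ ranges over the probabilities on $E_M$. Then $a\preceq e^{-\min(\lambda,b/p)t}$.
\end{Lem}

\begin{proof}
Fix $T>0$. Let $B$ be the event that the process does not jam during $[t,t+T]$, and that either it does not switch in this window or $x(t+T)\notin[\delta,1-\delta]$. For large $t$ we always have $x(t+T)\le1+\delta$. By Lemma~\ref{lem:dens}(i), we can fix $\delta=\delta(T)$ such that $\PP(B\mid X(t))\le2e^{-bT}$ for large $t$.

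Let $\varphi=\PP_\eta(\tau>t\mid X(t))$. The Markov property gives
\[
\PP_\eta(\tau>t+T\mid X(t+T))=\E_\eta[\varphi1_B\mid X(t+T)]+\PP_\eta(\tau>t+T,\,B^c\mid X(t+T)).
\]
The first term has $L^p$ norm at most $(2e^{-bT})^{1/p}a(t)$. The second is a ratio of densities, and by Lemma~\ref{lem:dens} it is at most $be^TS_M(t)/c_\delta$. Hence
\[
a(t+T)\le(2e^{-bT})^{1/p}a(t)+C_TS_M(t)
\]
for large $t$. Iterate this inequality and then let $T\to\infty$.
\end{proof}

The last ingredient is a version of the comparison between Wasserstein distances and negative Sobolev norms (see~\cite{Led17}) that allows for atoms.

\begin{Lem}\label{lem:transport}
Let $\eta,\tilde\eta$ be probabilities on $E_M$ such that $m=\tilde\eta-\eta$ is balanced and $|\bar m|\le\varphi\,\eta$ as measures, for some function $\varphi\ge0$. Then $\W_p(\eta,\tilde\eta)\le2p\|\varphi\|_{L^p(\eta)}$.
\end{Lem}

\begin{proof}
Take $\tilde\sigma=\sigma$ and couple the positions monotonically on each fiber. Let $T(y,j)=\tilde H_j^{-1}(H_j(y))$, where $H_j,\tilde H_j$ are the conditional distribution functions. The event $\{\sigma=j,\ x\le y<\tilde x\}$ has probability $\bar m(y,j)_+$, and on it $\tilde x\le T(y,j)$. Moreover, $\tilde x=T(x,\sigma)$ unless $(x,\sigma)$ is an atom of $\eta$, and $\bar m$ has no atoms. Hence
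\begin{align*}
\E(\tilde x-x)_+^p=p\int\E\big[(\tilde x-y)^{p-1};x\le y<\tilde x\big]dy
&\le p\sum_j\int(T(y,j)-y)_+^{p-1}|\bar m(y,j)|\,dy\\
&\le p\,\E\big[(\tilde x-x)_+^{p-1}\varphi(x,\sigma)\big].
\end{align*}
H\"older's inequality gives $\|(\tilde x-x)_+\|_{L^p}\le p\|\varphi\|_{L^p(\eta)}$. Reversing the $x$-axis gives the same bound for the negative part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
We compare both $\delta_zP_t$ and $\pi$ with $\eta_t=\eta_0P_t$, where $\eta_0=\frac12\pi+\frac12\mathrm{Unif}[0,M]\otimes\pi_\Q$. Note that $\eta_t\ge\pi/2$. For balanced $m$, let $[m]_t$ be the $L^p(\eta_t)$ norm of $d\bar m/d\eta_t$. The density of $\eta_rP_s^\circ$ with respect to $\eta_{r+s}$ is $\PP_{\eta_r}(\tau>s\mid X(s)=\cdot\,)$. So~\eqref{eq:bal} gives
\begin{equation}\label{eq:sob}
|\bar m|\le C\eta_r\quad\Longrightarrow\quad[mP_s]_{r+s}\le Ce^{-s}a(s).
\end{equation}
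The hypothesis holds with $r=0$ for every balanced $m$ on $E_M$. By Lemma~\ref{lem:dens}(ii), $\ell_j\le C\pi$, so it also holds for $m=\rho_j$, uniformly in $r$.

Taking $m=\pi-\eta_0$ and using Lemma~\ref{lem:transport}, we get $\W_p(\eta_t,\pi)\le Ce^{-t}a(t)$. Next, set $\eta_t'=\eta_t+\sum_j\varepsilon_j(t)\ell_j$. For large $t$, this is a probability with $\eta_t/2\le\eta_t'\le2\eta_t$. It is obtained from $\eta_t$ by moving mass between fibers at fixed $x$, so $\W_p(\eta_t,\eta_t')\le\sum_j|\varepsilon_j(t)|$. Finally, Lemma~\ref{lem:dec} gives
\[
\delta_zP_t-\eta_t'=(\delta_z-\ell_i+\ell-\eta_0)P_t+\sum_j\int_0^t\varepsilon_j(t-s)\rho_jP_s\,ds .
\]
By~\eqref{eq:sob} and Lemma~\ref{lem:transport},
\[
\W_p(\eta_t',\delta_zP_t)\le Ce^{-t}a(t)+C\sum_j\int_0^t|\varepsilon_j(t-s)|\,e^{-s}a(s)\,ds .
\]
We conclude with the triangle inequality and Lemma~\ref{lem:cond}.
\end{proof}

\section{Optimality of the convergence rate}\label{sec:opt}

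The velocity marginal gives $D_z(t)\ge\frac12\sum_j|\varepsilon_j(t)|$, and the same bound holds for $\W_p$. So no rate exceeds $\gamma_i$. It remains to find the obstacles that come from the position.

\subsection{Linear processes}

We first determine how the weighted norms decay for $\theta>\theta_0$, and then interpolate.

\begin{proof}[Proof of Theorem~\ref{thm:lin}(i)]
By~\eqref{eq:linup} and the remark above, we may assume $\gamma_i\ge I$, and we must show that $\varliminf\frac1t\log D_z(t)\ge-I$.

Let $\theta\in(\theta_0,\theta_1)$ and $g_\theta(x,j)=\theta\max(-u_j,0)h_\theta(j)1_{\{x=0\}}$. Dynkin's formula gives
\[
e^{-\Lambda(\theta)t}P_tf_\theta=f_\theta+\int_0^te^{-\Lambda(\theta)s}P_sg_\theta\,ds .
\]
By~\eqref{eq:linup}, $\pi(f_\theta)<\infty$. Integrating against $\pi$ therefore yields $\pi(f_\theta)=-\pi(g_\theta)/\Lambda(\theta)$. In particular, $\pi$ charges some point $(0,j)$ with $u_j<0$, and so $\pi(f_\theta)\to\infty$ as $\theta\uparrow\theta_1$.

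Set $m_t=\delta_zP_t-\pi$. Since $\|m_t\|\preceq e^{-It}$ and $\Lambda(\theta)>-I$,
\[
e^{-\Lambda(\theta)t}m_t(f_\theta)\longrightarrow\Xi(\theta):=f_\theta(z)-\pi(f_\theta)+\int_0^\infty e^{-\Lambda(\theta)s}m_s(g_\theta)\,ds .
\]
The function $\Xi$ is analytic on $(\theta_0,\theta_1)$. It tends to $-\infty$ at $\theta_1$, because the integral stays bounded there. Its zeros are thus isolated.

Take $\theta$ with $\Xi(\theta)\ne0$ and $\theta'\in(\theta,\theta_1)$. Then $\|m_t\|_\theta\ge C^{-1}e^{\Lambda(\theta)t}$ for large $t$, while $\|m_t\|_{\theta'}\preceq e^{\Lambda(\theta')t}$ by~\eqref{eq:linup}. H\"older's inequality $\|m_t\|_\theta\le\|m_t\|^{1-\theta/\theta'}\|m_t\|_{\theta'}^{\theta/\theta'}$ gives
\[
\varliminf_{t\to\infty}\frac1t\log\|m_t\|\ge\Lambda(\theta)-\theta\,\frac{\Lambda(\theta')-\Lambda(\theta)}{\theta'-\theta}.
\]
Let $\theta'\downarrow\theta$, and then let $\theta\downarrow\theta_0$ avoiding the zeros of $\Xi$. The right side tends to $\Lambda(\theta_0)-\theta_0\Lambda'(\theta_0)=-I$.
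\end{proof}

\subsection{Harmonic processes}

\begin{proof}[Proof of Theorem~\ref{thm:har}(i)]
Let $D=\sup_{z\in E_M}D_z$. In view of~\eqref{eq:harup}, it remains to exhibit the obstacles $q$ and $\kappa+\lambda$.

Let $i$ attain the minimum defining $q$. The position marginal of $\delta_{(x,i)}P_t$ has an atom of mass at least $\PP_i(N(t)=0)$, at a location that is injective in $x$. For some $x\le M$, this location is not an atom of the position marginal of $\pi$. Hence $D(t)\ge\PP_i(N(t)=0)$.

Next, let $x_*<M'<M$. Since $\PP_{(y,j)}(\tau>t)$ is non-decreasing in $y$,
\[
2MD(t)\ge\max_j\big(\E_{(M,j)}x(t)-\E_{(0,j)}x(t)\big)=e^{-\kappa t}\max_j\int_0^M\PP_{(y,j)}(\tau>t)\,dy\ge(M-M')e^{-\kappa t}S_{M'}(t).
\]
We conclude with Lemma~\ref{lem:tail}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:har}(iii)]
We use the units of Section~\ref{sec:ih}. The upper bounds on the distances, valid for every $z$, are~\eqref{eq:harup} and Proposition~\ref{prop:wp}.

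\emph{The slowest mode.} Let $h$ be as in Proposition~\ref{prop:eig} and $f(x,j)=\int_0^xh(y,j)dy$. By~\eqref{eq:bal}, $mP_tf=e^{-(1+\lambda)t}m(f)$ for balanced $m$ on $E_M$. Since $\Q$ has real spectrum, \eqref{eq:dec} gives
\[
P_tf(z)-\pi(f)=e^{-(1+\lambda)t}f(x,i)+R_i(t),
\]
where $R_i$ does not depend on $x$ and is a finite linear combination of functions $t^ne^{-at}$ with $a$ real. As $f(\cdot,i)$ is strictly increasing, the total coefficient of $e^{-(1+\lambda)t}$ vanishes for at most one $x$. For every other $x$, we get $|P_tf(z)-\pi(f)|\ge C^{-1}e^{-(1+\lambda)t}$ for large $t$. The function $f$ is bounded and Lipschitz on $E_M$, so both $D_z$ and $\W_p(\delta_zP_t,\pi)$ obey a lower bound of the same form.

\emph{The edge of the support.} Let $x\ne1$ and $\delta=|1-x|/2$. If $x<1$, then $x(t)\le1-2\delta e^{-t}$. On the other hand, invariance gives
\[
\pi\big([1-\delta e^{-t},1]\times\Sigma\big)\ge e^{-bt}\,\pi\big([1-\delta,1]\times\{2\}\big),
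\]
and the last factor is positive by Lemma~\ref{lem:dens}. If $x>1$, then with probability at least $C^{-1}e^{-bt}$ the velocity reaches $2$ while the gap exceeds $1+\delta$, and stays there. In that case $x(t)\ge1+\delta e^{-t}$, whereas $\pi$ is carried by $[0,1]\times\Sigma$.

In both cases, every coupling moves a mass $C^{-1}e^{-bt}$ over a distance at least $\delta e^{-t}$. Hence
\[
D_z(t)\ge C^{-1}e^{-bt},\qquad\W_p(\delta_zP_t,\pi)\ge C^{-1}e^{-(1+b/p)t}.
\]
The first bound also holds when $x=1$. For $i=\pm2$ it comes from the velocity marginal. For $i=0$ it comes from the atom of $\delta_zP_t$ at $(e^{-t},0)$, since $\pi$ has a density on $\{x>0\}$ by~\cite{Hah25a}.

The first obstacle fails for at most three states, and it is not needed for $D_z$ when $b\le b_c$. For $\W_p$, we also exclude the three states with $x=1$.
\end{proof}

\subsection{The prefactor for linear processes}

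Let $\kappa=0$ and $w(t)=(1+t)^{-3/2}e^{-It}$. For $s\le t$, the ratio $w(t-s)/w(t)$ is at most $(1+|s|)^{3/2}e^{Is}$, and it tends to $e^{Is}$ as $t\to\infty$. Dominated convergence gives the following rule, for scalar or measure-valued $F$.
\begin{itemize}
\item[(C)] If $F/w$ is bounded and converges, and $|\psi(s)|e^{Is}\le Ce^{-\delta|s|}$ on $\R$ for some $\delta>0$, then $w(t)^{-1}\int_0^\infty\psi(t-r)F(r)dr$ is bounded and converges.
\end{itemize}
We also use a consequence of the Perron--Frobenius theorem: every proper principal submatrix of $\Q+\theta_0\V$ has its spectrum in $\{\re s<-I\}$.

Asymptotics of the following type are obtained for fluid models in~\cite{BOP21}. We give a proof that needs no control of the Laplace transform at infinity. It relies on Delange's extension of Ikehara's theorem~\cite{Del54}, in this form. \emph{Let $A\ge0$ be non-decreasing on $\R_+$. Assume that its Laplace transform converges for $\re s>1$, extends holomorphically to every point $s\ne1$ of the line $\re s=1$, and equals $(s-1)^{-3/2}g_1(s)+g_2(s)$ near $1$, with $g_1,g_2$ holomorphic at $1$ and $g_1(1)\neq0$. Then $A(t)\sim g_1(1)\,t^{1/2}e^t/\Gamma(3/2)$.}

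\begin{Lem}\label{lem:hit}
For $z=(x,i)$ with $x>0$ and $\psi:\Sigma\to(0,\infty)$, the ratio $\E_z[\psi(\sigma(\tau));\tau>t]/w(t)$ has a positive finite limit.
\end{Lem}

\begin{proof}
Let $\Sigma_-=\{j:u_j<0\}$, so that $\sigma(\tau)\in\Sigma_-$ almost surely. By~\eqref{eq:stop}, $\E_ze^{I\tau}$ is comparable to $e^{\theta_0x}$. For $\re s\ge-I$, we study $\Phi(s,z)=\E_z[e^{-s\tau}\psi(\sigma(\tau))]$ through the system
\begin{equation}\label{eq:ode}
\V\phi'+\Q\phi=s\phi .
\end{equation}
By the remark on submatrices, the components with $u_j=0$ can be eliminated. This leaves a system $\phi'=\mathcal A(s)\phi$ with $\mathcal A$ analytic near $\{\re s\ge-I\}$. The eigenvalues of $\mathcal A(s)$ are the roots $\theta$ of $\det(\Q+\theta\V-s)$.

\emph{Step 1: uniqueness.} If $\phi=O(e^{\theta_0x})$ solves~\eqref{eq:ode}, then optional stopping and~\eqref{eq:stop} give $\phi(z)=\E_z[e^{-s\tau}\phi(X(\tau))]$. So $\phi$ is determined by its values on $\{0\}\times\Sigma_-$.

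\emph{Step 2: the points $s\ne-I$.} Suppose that $\theta_0+\mathrm i\xi$ is a root, with $\xi$ real. Conjugating by $h_{\theta_0}$ gives a vector $y\neq0$ with $\tilde\Q y=(s+I-\mathrm i\xi\V)y$, where $\tilde\Q$ is an irreducible rate matrix. At an index $j$ where $|y_j|$ is maximal, $\re\big((\tilde\Q y)_j/y_j\big)\le0$, with equality only if $y_k=y_j$ whenever $\tilde\Q(j,k)>0$. As $\re(s+I)\ge0$, it follows that $y$ is constant and $s+I=\mathrm i\xi u_j$ for all $j$. Hence $\xi=0$ and $s=-I$.

The number of roots with $\re\theta<\theta_0$ is therefore the same for all $s\ne-I$ with $\re s\ge-I$. It equals $|\Sigma_-|$, because the roots are asymptotic to the numbers $s/u_j$ as $s\to+\infty$. The corresponding space of solutions has a locally analytic basis. By Step 1, it contains exactly one solution equal to $\psi$ on $\{0\}\times\Sigma_-$, and this solution is $\Phi(s,\cdot)$. So $\Phi(\cdot,z)$ is holomorphic at every such $s$.

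\emph{Step 3: the point $s=-I$.} Write $s=\zeta^2-I$. Since $\Lambda''(\theta_0)>0$, the two roots near $\theta_0$ are $\theta(\pm\zeta)$, where $\theta(\cdot)$ is analytic and $\theta'(0)<0$. The other roots stay away from the line $\re\theta=\theta_0$. For small $\zeta>0$, we therefore have
\[
\Phi(\zeta^2-I,\cdot)=a(\zeta)f_{\theta(\zeta)}+R_\zeta,
\]
where $R_\zeta$ comes from the remaining $|\Sigma_-|-1$ roots on the left. By Step 1, the linear system that fixes the coefficients is still invertible at $\zeta=0$. So $a$ and $R$ are analytic at $0$, and both $R_\zeta$ and $\partial_\zeta R_\zeta$ are $o(e^{\theta_0x})$. Also $a(0)>0$, since $\Phi(-I,\cdot)$ is comparable to $e^{\theta_0x}$.

Let $H=-\partial_\zeta\Phi(\zeta^2-I,\cdot)|_{\zeta=0}\ge0$. It solves~\eqref{eq:ode} for $s=-I$, vanishes on $\{0\}\times\Sigma_-$, and is equivalent to $a(0)|\theta'(0)|\,xf_{\theta_0}$ as $x\to\infty$. Thus $H=e^{It}P_t^\circ H$ on $\{x>0\}$. Since large gaps can be reached without jamming, $H(z)>0$.

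\emph{Step 4: conclusion.} Let $A(t)=\E_z[\tau^2e^{(I+1)\tau}\psi(\sigma(\tau));\tau\le t]$. Its Laplace transform is $s^{-1}\partial_s^2\Phi(s-I-1,z)$. Separating even and odd powers of $\zeta$ shows that Delange's theorem applies with $g_1(1)=H(z)/4$. So $A(t)\sim H(z)t^{1/2}e^t/(2\sqrt\pi)$. An integration by parts gives
\[
\E_z[\psi(\sigma(\tau));\tau>t]=\int_{(t,\infty)}r^{-2}e^{-(I+1)r}\,dA(r)\sim\frac{H(z)}{2\sqrt\pi\,I}\,t^{-3/2}e^{-It}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:limit}
If $m$ is balanced with compact support, then $m_t=mP_t/w(t)$ converges in total variation and is bounded in $\|\cdot\|_\theta$ for every $\theta<\theta_0$.
\end{Lem}

\begin{proof}
Take $\theta<\theta_0$ close to $\theta_0$ and set $B=\Q+\theta\V$. Then $\Lambda(\theta)>-I$, while the other eigenvalues of $B$, and those of its proper principal submatrices, have real part less than $-I$. By~\eqref{eq:stop} and the Markov property,
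\[
P_t^\circ f_\theta(z)=\E_z\big[e^{\Lambda(\theta)(t-\tau)}h_\theta(\sigma(\tau));\tau>t\big].
\]
If $g$ lies in the $B$-invariant complement of $h_\theta$, comparison with the unconstrained process gives
\[
P_t^\circ(e^{\theta x}g)(z)=e^{\theta x}e^{tB}g(i)-\E_z\big[e^{(t-\tau)B}g(\sigma(\tau));\tau\le t\big].
\]
Integrate both expectations by parts against the functions $F_j(r)=\PP_z(\tau>r,\sigma(\tau)=j)$. By Lemma~\ref{lem:hit} and linearity, $F_j/w$ converges. It is bounded locally uniformly in $z$, because $\PP_z(\tau>r)$ is monotone in $x$. By (C), $P_t^\circ(e^{\theta x}g)(z)/w(t)$ converges for every $g\in\R^\Sigma$, and is bounded locally uniformly in $z$.

It now follows from~\eqref{eq:bal} that $\|m_t\|_\theta$ is bounded, and that $\int e^{\theta y}\bar m_t(y,j)dy$ converges for every $j$ and every $\theta$ in an interval. The tails $\bar m_t$ have uniformly bounded variation and are uniformly $O(e^{-\theta y})$ for each $\theta<\theta_0$. By Helly's theorem and uniqueness of Laplace transforms, they converge in $L^1$.

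To pass to total variation, fix $T$ and let $\|f\|_\infty\le1$. The difference $P_T^{(0)}f(x,j)-P_T^{(0)}f(0,j)$ vanishes unless $x+u_jT>0$. Its absolute value is therefore at most $2\PP_j(N(T)=0)e^{\theta(x+u_jT)}$. By the choice of $\theta$, this is at most $Ce^{\theta x}e^{-(I+\delta)T}$ for some $\delta>0$. By~\eqref{eq:dyson}, Lemma~\ref{lem:smooth} and Proposition~\ref{prop:basic}(i), the function $(P_T-P_T^{(0)})f$ is $C_T$-Lipschitz. So every balanced $n$ satisfies
\[
\|nP_T\|\le C_T\|\bar n\|_{L^1}+Ce^{-(I+\delta)T}\|n\|_\theta .
\]
Apply this to $n=m_t-m_{t'}$, and note that $m_{t+T}=(e^{IT}+o(1))\,m_tP_T$. We get $\varlimsup_{t,t'\to\infty}\|m_t-m_{t'}\|\le Ce^{-\delta T}$ for every $T$, so $m_t$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(ii)]
Suppose that $I<\gamma_i$. By Lemma~\ref{lem:limit} and (C), each term of~\eqref{eq:dec} divided by $w(t)$ converges in total variation. Call the limit of their sum $n_z$. For $x<x'$, the weighted bound of Lemma~\ref{lem:limit} allows us to pass to the limit in first moments:
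\[
\int y\,d\big(n_{(x',i)}-n_{(x,i)}\big)(y,j)=\lim_{t\to\infty}\int_x^{x'}\frac{\PP_{(y,i)}(\tau>t)}{w(t)}\,dy .
\]
This is positive by Lemma~\ref{lem:hit}. Hence $n_{(x,i)}=0$ for at most one $x$.

Suppose that $\gamma_i\le I$ and $\Q$ is reversible. Then $e^{\gamma_it}\varepsilon(t)$ converges to a vector $\varepsilon^\infty\ne0$. By Lemma~\ref{lem:limit}, $e^{\gamma_is}\|\rho_jP_s\|$ is integrable, and the first and last terms of~\eqref{eq:dec} are $o(e^{-\gamma_it})$. Therefore
\[
e^{\gamma_it}(\delta_zP_t-\pi)\longrightarrow\sum_j\varepsilon_j^\infty\Big(\ell_j+\int_0^\infty e^{\gamma_is}\rho_jP_s\,ds\Big)
\]
in total variation. The limit has velocity marginal $\varepsilon^\infty$, so it is not zero.
\end{proof}

\end{document}
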